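\documentclass[11pt]{article}
\usepackage[margin=2.95cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\reals}{{\mathbb R}}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{{\bf The Maslov cycle as the projection of a wavefront set:\\
a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weinstein proved that evaluating the quantizations of lagrangian subspaces at
the origin produces a locally integrable Fourier integral distribution on the
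lagrangian grassmannian, whose wavefront set is Givental's conic lagrangian
submanifold over the Maslov cycle. We give a short proof, based on
diagonalization and dominated convergence. It needs no induction on the
dimension, no Sobolev spaces, and no principal symbols.
\end{abstract}

\section{Introduction}

Let $\Lambda$ be the manifold of lagrangian subspaces in a real symplectic
vector space $(V,\omega)$ of dimension $2n$. A choice of $L_0\in\Lambda$
determines the {\bf Maslov cycle} $\Sigma=\{L \mid L\cap L_0\neq 0\}$, whose
top stratum $\Sigma_1$ is defined by $\dim (L\cap L_0)=1$. Covectors to
$\Lambda$ at $L$ can be viewed as elements of the symmetric square
$L\circledcirc L$, and $\Sigma$ is then the projection of the set
$$\cals=\{(L,-v\circledcirc v)\mid 0\neq v\in L\cap L_0\}
\subset \dot T^*\Lambda .$$
(A dot indicates removal of the zero section, or of the origin.) Although
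$\Sigma$ is singular for $n\geq 2$, Givental \cite{gi} found that $\cals$ is a
smooth lagrangian submanifold.

Quantization attaches to each $L$ a line $E_L$ of distributions. These are
smooth when $L\notin\Sigma$, and evaluation at the origin is then a linear
functional $\phi(L)$ on $E_L$. The main result of Weinstein's paper \cite{we}
is that $\phi$ is locally integrable on all of $\Lambda$, that it is a Fourier
integral distribution of order $-n(n+1)/8$ associated with $\cals$, and that
its wavefront set is exactly $\cals$. This is Theorem \ref{thm-main} below.

We use the charts, the trivialization of $E$, and the phase function of
\cite{we}, verifying all that we need about them. In these charts $L$ is a
symmetric matrix $A$, and $|\phi|=|\det A|^{-1/2}$. The simplification is in
the three analytic steps which remain.

First, integrability is proved in \cite{we} by induction on $n$, with spectral
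projections near each nonzero matrix and a dyadic sum near zero. We take the
eigenvalues as variables, which bounds the integral by a power of
$\int_{-r}^r|t|^{-1/2}dt$.

Second, one must show that $\phi$ and the oscillatory integral which formally
represents it do not differ by a distribution carried by $\Sigma$. In
\cite{we}, this is done by finding the Sobolev order of each and comparing it
with the orders possible for a distribution supported on a singular
hypersurface. We observe that gaussian damping replaces each factor
$(i\lambda)^{-1/2}$ of $\phi$ by $(\eps+i\lambda)^{-1/2}$, which has smaller
modulus. Dominated convergence then gives the equality across all strata at
once.

Third, that the wavefront set fills $\cals$ can be read off from the
nonvanishing of the principal symbol, which is studied together with the
Maslov class of $\cals$ in the last section of \cite{we}. We need only the
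unboundedness of $\phi$, since no proper closed conic subset of $\cals$
projects onto $\Sigma$. The computations of the class and the symbol are
separate results, which we neither use nor reprove.

The devices in these steps are classical. Passing to eigenvalues is a crude
form of Weyl's integration formula. The damped integral is the Laplace
transform of the Riesz measure on matrices of rank one; see Chapter VII of
\cite{fk}, and \cite{so}, where the integrability of powers of the determinant
on the positive cone is also treated. The closest relatives of $\phi$ known to
us are the complex powers of the determinant, analyzed microlocally by Muro
\cite{mu}, and Przebinda's Cauchy Harish-Chandra integral \cite{pr}. The
latter is built from the same gaussian integral on a symplectic Lie algebra,
using its description as a boundary value and its wavefront set. No result
from these four sources enters our proof.

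\section{Matrix coordinates on the lagrangian grassmannian}

Choose a lagrangian complement $Q$ to $L_0$. Dual bases of $Q$ and $L_0$
identify $V=Q\oplus L_0$ with $\reals^n\times\reals^n$, so that
$\omega((q,p),(q',p'))=\ip{q}{p'}-\ip{p}{q'}$. Write $X$ for the space of real
symmetric $n\times n$ matrices. It has dimension $d=n(n+1)/2$, and we identify
it with its dual by the inner product $\tr(AB)$. The lagrangian subspaces
transversal to $Q$ are
$$L_A=\{(-Av,v)\mid v\in\reals^n\},\qquad A\in X .$$
Any two lagrangian subspaces have a common lagrangian complement, so these
charts cover $\Lambda$ as $Q$ varies. Since $L_A\cap L_0=\{0\}\times\ker A$,
the Maslov cycle is the null set $\det A=0$.

A sign must be chosen in identifying $T_L^*\Lambda$ with $L\circledcirc L$,
and we make the choice of \cite{we}. The velocity of a path $L(t)$ is the
quadratic form on $L(0)$ whose value at $w(0)$ is $\omega(w(0),w'(0))$, for
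any path $w(t)\in L(t)$. The covector $w\circledcirc w$ evaluates such forms
at $w$. For $w(t)=(-A(t)v,v)$ we have
$\omega(w,w')=\ip{A'v}{v}=\tr(A'vv^T)$. In the chart, therefore,
\begin{equation}\label{eq-S}
\cals=\{(A,-vv^T)\mid v\neq0,\ Av=0\}\subset X\times\dot X .
\end{equation}

\section{A conormal bundle and a phase function for $\cals$}
\label{sec-phase}

The smoothness of $\cals$ is an instance of projective duality. The matrices
$-vv^T$ with $v\neq0$ form the cone over a Veronese embedding of
$\reals P^{n-1}$, hence a closed submanifold $R$ of $\dot X$. Its tangent
vectors at $-vv^T$ are the matrices $vw^T+wv^T$, whose inner products with $A$
are $2\ip{Av}{w}$. Thus $A$ is conormal to $R$ at $-vv^T$ exactly when $Av=0$.
By \eqref{eq-S}, $\cals$ is the conormal bundle of $R$ with base and fibre
exchanged, and this exchange only reverses the sign of the symplectic form.

Next, let $(A,-vv^T)\in\cals$, and let $P$ be the orthogonal projection onto
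$v^\perp$. For all but finitely many $t$, the kernel of $A+tP$ is $\reals v$.
So $(A,-vv^T)$ is a limit of points $(A+tP,-vv^T)$ of $\cals$ lying over
$\Sigma_1$. We have recovered Givental's result.

\begin{prop}\label{prop-S}
The set $\cals$ is a closed conic lagrangian submanifold of
$\dot T^*\Lambda$. Its part over $\Sigma_1$, where each fibre is a single ray,
is dense in it.
\end{prop}

Now consider the function
$$S(A,\xi)=-\tfrac12\ip{A\xi}{\xi},\qquad
\del_\xi S=-A\xi,\qquad \del_AS=-\tfrac12\xi\xi^T .$$
For $\xi\neq0$, the linear map $A\mapsto A\xi$ is onto $\reals^n$. Hence $S$
is {\bf nondegenerate} there, meaning that $0$ is a regular value of
$\del_\xi S$. It {\bf generates} $\cals$, meaning that $\cals$ consists of the
points $(A,\del_AS)$ with $\del_\xi S=0$. Both properties survive the
diffeomorphism $\eta=|\xi|\xi$ of $\dot\reals^n$, which turns $S$ into the
function $-\ip{A\eta}{\eta}/(2|\eta|)$, homogeneous of degree one. The measure
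becomes $d\xi=\frac12|\eta|^{-n/2}d\eta$.

\section{Realization of $\cals$ as a wavefront set}

\subsection{Oscillatory integrals}
\label{sec-osc}

From H\"ormander's theory we need only the basic construction of the classes
$I^m$ (\cite{ho4}, Section 25.1, especially Proposition 25.1.5). Suppose that
a real nondegenerate phase function $S(A,\eta)$ on
$\reals^d\times\dot\reals^N$ is homogeneous of degree one in $\eta$, has
$\del_AS\neq0$, and generates a closed conic lagrangian submanifold $\cals$.
If $a(\eta)$ is a symbol of order $k$ vanishing near $0$, then the oscillatory
integral
$$f\longmapsto\int\Big(\int e^{iS(A,\eta)}f(A)\,dA\Big)a(\eta)\,d\eta,
\qquad f\in C_c^\infty(\reals^d),$$
belongs to $I^{m}(\reals^d,\cals)$ with $m=k+N/2-d/4$. Every member of this
class has its wavefront set in $\cals$. For sections of a bundle over a
manifold, membership is tested in charts and local frames.

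\subsection{A frame for the pure symplectic spinors}

In the {\bf Schr\"odinger representation}, $(q,p)\in V$ acts on distributional
half-densities on $Q$ by
$$\sigma(q,p)=\ip{q}{D}+\ip{p}{x},\qquad D=-i\,\del/\del x .$$
We omit the factor $\sqrt{|dx|}$ from the notation. The {\bf pure symplectic
spinors} of $L$ are the distributions annihilated by $\sigma(L)$. They form
the fibre $E_L$ of a line bundle $E$ over $\Lambda$, a section of which is
smooth when its pairings with all test functions are smooth.

For $L_A$ the equations are $(x-AD)\theta=0$. When $A$ is orthogonally
diagonalized, with eigenvalues $\lambda_1,\dots,\lambda_n$, they separate into
$(x_j-\lambda_jD_j)\theta=0$. The solutions are the multiples of a single
tensor product, whose $j$th factor is $e^{ix_j^2/(2\lambda_j)}$, or
$\delta(x_j)$ if $\lambda_j=0$. The unitary Fourier transform $\calf$ turns
the equations into $(i\del_\xi-A\xi)\calf\theta=0$, so the line $E_{L_A}$ is
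spanned by
$$\theta_A=\calf^{-1}\big(e^{iS(A,\cdot)}\big).$$
Pairings of $\theta_A$ with test functions can be differentiated in $A$ under
the integral sign. Hence $\theta_A$ is a smooth frame for $E$ over the whole
chart.

For $L\notin\Sigma$ and $\theta\in E_L$, set $\phi(L)\theta=\theta(0)$. This
value lies in the line $|V/L_0|^{1/2}$ of half-densities on the vector space
$Q\cong V/L_0$. So $\phi$ is a section of $E^*\otimes|V/L_0|^{1/2}$, defined
almost everywhere.

The choice of $Q$ does not affect $\phi$. Any other complement has the form
$\{(q,Cq)\}$ with $C\in X$. Its Schr\"odinger representation sends $(q,p)$ to
$\sigma(q,p-Cq)=g\,\sigma(q,p)\,g^{-1}$, where $g(x)=e^{i\ip{Cx}{x}/2}$.
Multiplication by $g$ therefore identifies the two versions of $E$, and it
preserves $\phi$ because $g(0)=1$.

\subsection{The wavefront set of $\phi$}

\begin{thm}[Weinstein]\label{thm-main}
\leavevmode
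\begin{enumerate}
\item[\rm(a)] The section $\phi$ is locally integrable on $\Lambda$.
\item[\rm(b)] The distribution which it defines lies in
$I^{m}(\Lambda,\cals,E^*\otimes|V/L_0|^{1/2})$, with $m=-n(n+1)/8$.
\item[\rm(c)] Its singular support is $\Sigma$, and its wavefront set is
$\cals$.
\end{enumerate}
\end{thm}

\pf
The assertions are local and $Q$ is arbitrary, so it suffices to prove them
for the function $u(A)=\theta_A(0)$ on $X$. In one variable, $\calf^{-1}$
takes $e^{-z\xi^2/2}$ to $z^{-1/2}e^{-x^2/(2z)}$ whenever $z\neq0$ and
$\operatorname{Re}z\geq0$, the square root being the principal one.
Diagonalizing $A$, we obtain
\begin{equation}\label{eq-u}
u(A)=\prod_{j=1}^n(i\lambda_j)^{-1/2}\qquad(\det A\neq0),
\end{equation}
and likewise, for $\eps>0$,
\begin{equation}\label{eq-ueps}
u_\eps(A):=(2\pi)^{-n/2}\int e^{iS(A,\xi)-\eps|\xi|^2/2}\,d\xi
=\prod_{j=1}^n(\eps+i\lambda_j)^{-1/2}.
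\end{equation}

\smallskip
(a) The map $(U,\lambda)\mapsto U\diag(\lambda)U^T$ from
$\mathrm O(n)\times\reals^n$ to $X$ is a smooth map between manifolds of the
same dimension. It takes the compact set $\mathrm O(n)\times[-r,r]^n$, on
which its Jacobian is bounded, onto the ball $\|A\|\leq r$ of the operator
norm. In the change of variables formula each point of the ball is counted at
least once, so \eqref{eq-u} gives
$$\int_{\|A\|\leq r}|u(A)|\,dA\ \leq\
C_r\Big(\int_{-r}^r|t|^{-1/2}\,dt\Big)^n<\infty .$$

\smallskip
(b) For $f\in C_c^\infty(X)$, put $F(\xi)=\int e^{iS(A,\xi)}f(A)\,dA$. Up to a
constant, this is the Fourier transform of $f$ at the point $\frac12\xi\xi^T$,
whose norm is $\frac12|\xi|^2$. Hence $F$ is rapidly decreasing. By Fubini's
theorem,
$$\int u_\eps f\,dA=(2\pi)^{-n/2}\int e^{-\eps|\xi|^2/2}F(\xi)\,d\xi .$$
Off the null set $\Sigma$, formulas \eqref{eq-u} and \eqref{eq-ueps} show that
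$|u_\eps|\leq|u|$ and that $u_\eps\to u$ as $\eps\to0$. In view of (a),
dominated convergence applies on both sides, and
\begin{equation}\label{eq-key}
\int uf\,dA=(2\pi)^{-n/2}\int\Big(\int e^{iS(A,\xi)}f(A)\,dA\Big)d\xi .
\end{equation}
Split $d\xi$ as $\chi\,d\xi+(1-\chi)\,d\xi$, with
$\chi\in C_c^\infty(\reals^n)$ equal to $1$ near $0$. The first term
contributes a smooth function of $A$ to $u$. In the variable $\eta$ of Section
\ref{sec-phase}, the second contributes an oscillatory integral as in Section
\ref{sec-osc}, whose amplitude vanishes near $0$ and equals
$\frac12(2\pi)^{-n/2}|\eta|^{-n/2}$ for large $|\eta|$. Thus $k=-n/2$ and
$N=n$, and $u\in I^m(X,\cals)$ with $m=-d/4=-n(n+1)/8$.

\smallskip
(c) By (b), $\WF(u)\subset\cals$, and in particular $u$ is smooth off
$\Sigma$. At each point of $\Sigma$, $|u|=|\det A|^{-1/2}$ tends to infinity,
so the singular support is $\Sigma$. Consequently $\WF(u)$ contains a ray over
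each point of $\Sigma_1$, and this must be the only ray of $\cals$ there. These
rays are dense in $\cals$ by Proposition \ref{prop-S}. Since $\WF(u)$ is
closed, it equals $\cals$.
\qed

\begin{ex}
When $n=1$, the matrix $A$ is a number $a$, and $u$ is the boundary value
$e^{-i\pi/4}(a-i0)^{-1/2}$. Its wavefront set is the negative half of the
cotangent line at $a=0$, in agreement with the sign in the definition of
$\cals$.
\end{ex}

\begin{rmk}
With $|t|^{-p/2}$ in place of $|t|^{-1/2}$, the estimate in (a) shows that
$\phi$ is locally $L^p$ for $1\leq p<2$. The bound $|u_\eps|\leq|u|$ then
gives $u_\eps\to u$ in $L^p_{\rm loc}$ for the same exponents.
\end{rmk}

\end{document}
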